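\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Lg}{\mathcal L}
\newcommand{\ML}{(\mathcal M\setminus\mathcal L)}
\newcommand{\one}{\overline 1}

\title{Exact and two-sided Hausdorff dimension estimates for the difference of the Markov and Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pollicott and Vytnova bounded the dimension of five portions of the difference $\M\setminus\Lg$ of the Markov and Lagrange spectra. For the portion below $\sqrt{13}$ we replace their upper bound $0.7281096$ by the two-sided estimate $0.5312<\dim_H<0.596$. For the portion in $(3.84,3.92)$ we replace $0.8710525$ by $0.699$. We also obtain two exact values. Below $3.28$ the set $\M\setminus\Lg$ has precisely half the dimension of $\M$, and its local dimension at $\sqrt{12}$ equals the dimension of the set of continued fractions with digits $1$ and $2$. The upper bounds come from closing up sequences by palindromes. All new computations can be checked on a pocket calculator.
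\end{abstract}

\section{Introduction}

For a sequence $a\in\mathbb N^{\mathbb Z}$ put
$$
\lambda_i(a)=[a_i;a_{i+1},\dots]+[0;a_{i-1},a_{i-2},\dots],\qquad m(a)=\sup_i\lambda_i(a).
$$
We call $\lambda_i(a)$ the \emph{value} of the digit $a_i$. The Markov spectrum $\M$ consists of the finite numbers $m(a)$, and the Lagrange spectrum $\Lg\subset\M$ of the finite numbers $\limsup_{i\to\infty}\lambda_i(a)$; see \cite{CF}. Their size is governed by
$$
D(t)=\dim_HK_t,\qquad K_t=\{[0;a_1,a_2,\dots]\colon m(a)\le t\}.
$$
Moreira \cite{Mo} proved that $D$ is continuous, that $D(t)$ is also the upper box dimension of $K_t$, and that
\begin{equation}\label{eq:moreira}
\dim_H(\M\cap(-\infty,t))=\dim_H(\Lg\cap(-\infty,t))=\min\{1,2D(t)\}.
\end{equation}

Building on work of Matheus and Moreira \cite{MM}, Pollicott and Vytnova \cite[Theorem 1.3]{PV} showed that the portions of $\M\setminus\Lg$ in
$$
(\sqrt5,\sqrt{13}),\quad(\sqrt{13},3.84),\quad(3.84,3.92),\quad(3.92,4.01),\quad(\sqrt{20},\sqrt{21})
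$$
have dimensions less than $0.7281096$, $0.8552277$, $0.8710525$, $0.8110098$ and $0.8822195$, respectively. The overall bound was later lowered to $0.796445$ in \cite{MMPV}. We know of no improvement of the first of the five bounds.

One would like to prove that
\begin{equation}\label{eq:goal}
\dim_H(\ML\cap(-\infty,t))\le D(t).
\end{equation}
Erazo, Jeffreys and Moreira \cite{EJM} established a local form of this inequality on certain \emph{good intervals}. One of these contains $(\sqrt{13},3.84)$, so the second bound above can already be replaced by $0.5739617$. Moreira and Villamil \cite{MV} proved an asymptotic form of \eqref{eq:goal} as $t\to3$. To treat a whole half-line one must also control the stretches between the good intervals, and this is our subject.

Let $E_2$ be the set of numbers in $[0,1]$ whose partial quotients are all $1$ or $2$. Then $D(\sqrt{12})=\dim_HE_2=0.5312805\ldots$, a number given to $200$ places in \cite{PV}.

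\begin{thm}\label{thm:main}
The following estimates hold.
\begin{enumerate}
\item $\dim_HE_2\le\dim_H(\ML\cap(\sqrt5,\sqrt{13}))<0.596$.
\item $\dim_H(\ML\cap(3.84,3.92))<0.699$.
\end{enumerate}
\end{thm}

Within the first portion we can remove the error altogether in two situations. Let $X\subset E_2$ be obtained by forbidding the words $1212$ and $2121$. We shall see that $0.464<\dim_HX<0.472$.

\begin{thm}\label{thm:exact}
\begin{enumerate}
\item Inequality \eqref{eq:goal} holds for $4\sqrt6/3\le t\le3.2854$. For $4\sqrt6/3\le t\le3.28$ it is an equality:
$$
\dim_H(\ML\cap(-\infty,t))=\dim_HX=\tfrac12\dim_H(\M\cap(-\infty,t)).
$$
\item The set $\M\setminus\Lg$ accumulates at $\sqrt{12}$, and
$$
\lim_{\eta\to0}\dim_H(\ML\cap(\sqrt{12}-\eta,\sqrt{12}+\eta))=\dim_HE_2 .
$$
\end{enumerate}
\end{thm}

We do not prove \eqref{eq:goal} for every $t$. Our estimates concern the spectra below $3.92$, so they do not change the upper bound for the whole of $\M\setminus\Lg$.

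The upper bounds start from the idea of \cite{MM}: one end of a sequence representing a point of $\M\setminus\Lg$ cannot be joined to sequences of small value, and so it has few continuations. We add a second way of closing up that end, namely by its own mirror image. A parity argument controls the values of the reflected digits, which lets us exclude continuations without knowing where the level $t$ lies. The lower bounds use self-replicating words of odd length, a mechanism going back to Freiman and Flahive (see \cite{CF,MM}, and \cite{ELMMV} for an infinite family near $3$).

Section~\ref{sec:prelim} contains the preliminaries, Section~\ref{sec:method} the method for upper bounds, and Section~\ref{sec:appl} the proofs of the theorems.

\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{Notation and known facts}

We write $w^T$ for the reversal of a finite or infinite word, and $\overline w$ for periodic repetition. The following facts are classical \cite{CF}.
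\begin{itemize}
\item Each point of $\M$ equals $m(a)=\lambda_0(a)$ for some $a$.
\item $\Lg$ is the closure of $\{m(a)\colon a\text{ periodic}\}$.
\item The two spectra agree on $(-\infty,3]$.
\item If $m(a)<\sqrt{13}$, then $a\in\{1,2\}^{\mathbb Z}$ and $m(a)\le\sqrt{12}=m(\overline{21})$.
\item If two sequences agree within distance $N$ of a position, their values there differ by at most $\epsilon_N=2^{2-N}$.
\end{itemize}
For continued fractions with digits $1$ and $2$ we use the bounds
\begin{equation}\label{eq:cyl}
\begin{aligned}
&0.577<[0;1,1,\dots]<0.634, && 0.366<[0;2,1,2,\dots]<0.370,\\
&0.7029<[0;1,2,\dots]<0.7321, && 0.379<[0;2,1,1,\dots]<0.388,\\
&0.630<[0;1,1,1,2,2,\dots]<0.631,\quad && 0.4127<[0;2,2,2,\dots]<0.4145,\\
&[0;1,2,2,\dots]<0.7079, && 0.4187<[0;2,2,1,\dots]<0.4227,\\
&[0;1,2,2,2,2,\dots]<0.7072.
\end{aligned}
\end{equation}
They are obtained by appending the extreme tails $\overline{12}$ and $\overline{21}$. In particular, an occurrence of $212$, $121$, $1212$ or $21212$, or of a reversal, forces $m(a)$ to exceed $3.06$, $3.15$, $3.2802$ or $3.4$, respectively. (For the third, use $[0;1,\dots]\ge1/\sqrt3$.)

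We need two of the dimensions computed in \cite[\S4.1]{PV}. They belong to the sets which avoid $121,212$ over $\{1,2\}$ and $131,132,231,313$ over $\{1,2,3\}$. These sets contain $K_{3.06}$ and $K_{3.92}$, so
\begin{equation}\label{eq:PV}
D(3.06)<0.3640548,\qquad D(3.92)<0.6113925 .
\end{equation}

We also quote the following result.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{EJM}}]\label{thm:good}
The intervals
$$
[3.05082,3.122183),\ \ [3.1299,3.285441),\ \ [3.359,3.423),\ \ [\sqrt{12},3.8465),\ \ [3.873,3.930691)
$$
are good. If $t\in\M\setminus\Lg$ lies in a good interval and is not isolated in $\M$, then $\M\setminus\Lg$ has local dimension $D(t)$ at $t$.
\end{thm}

By countable stability, $\dim_H(\ML\cap I)\le D(\sup I)$ for every subinterval $I$ of a good interval.

\subsection{Trapped sequences}

Fix a level $t\in(3,4)$. A \emph{past} is a left-infinite word $x$, and a \emph{future} is a right-infinite word $y=y_0y_1\dots$. We identify $y$ with the number $[y_0;y_1,\dots]$ and order futures accordingly. Let
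$$
Y_t(x)=\{y\colon m(xy)\le t\}
$$
be the set of \emph{admissible} futures. Their digits are at most $3$.

\begin{definition}
An \emph{exit} from $x$ is an admissible future of the form $v\one$, with $v$ a finite word, or of the form $Px^T$, with $P$ a palindrome. A past with no exit is \emph{trapped}.
\end{definition}

If $y$ is an exit from $xw$, then $wy$ is an exit from $x$. Hence every extension of a trapped past is trapped.

\begin{prop}\label{prop:reduce}
Let $I\subset(3,4)$ be an open interval. Suppose that $\dim_HY_t(x)\le\delta$ whenever $t\in I$ and $x$ is trapped at level $t$. Then
$$
\dim_H(\ML\cap I)\le D(\sup I)+\delta .
$$
\end{prop}

\begin{proof}
Let $\mu=m(a)=\lambda_0(a)\in I\setminus\Lg$. Choose rationals $t'<t$ in $I$ with $\mu<t'$ and $[\mu,t]\cap\Lg=\varnothing$. We claim that, after reversing $a$ if necessary, some past $\dots a_{n-1}a_n$ with $n\geq 0$ is trapped at level $t$.

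Suppose not, and put $W=a_{-n}\dots a_n$. An exit from $\dots a_{n-1}a_n$ provides a palindrome $P$ such that every block of length $2n+1$ in $WPW^T$ occurs in a sequence with $m\le t$. For an exit $v\one$ we take $P=v1^{2n+1}v^T$. The other end of $a$ provides a palindrome $Q$ with the same property for $W^TQW$. The periodic sequence $\overline{WPW^TQ}$ then has Markov value in $[\mu-\epsilon_n,t+\epsilon_n]$. Letting $n\to\infty$ gives a point of $\Lg$ in $[\mu,t]$. This contradiction proves the claim.

Increase $n$ so that $\epsilon_{\lfloor n/2\rfloor}<t-t'$, and put $V=a_0\dots a_n$. Only countably many triples $(t',t,V)$ arise. For each of them fix one sequence $a'$ that produces it, and let $x'$ be the corresponding trapped past, which ends in $V$. Suppose that $a$ produces the same triple, and let $y=a_{n+1}a_{n+2}\dots$. Every block of length $n+1$ in $x'y$ occurs in $a$ or $a'$, so $y\in Y_t(x')$. Therefore
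$$
\mu\in K_t+\{Vy\colon y\in Y_t(x')\}.
$$
This set has dimension at most $\overline{\dim}_BK_t+\dim_HY_t(x')\le D(\sup I)+\delta$.
\end{proof}

\subsection{Three Cantor sets}

Write $\langle w\rangle$ for the continuant of $w$, that is, the denominator of $[0;w]$.

\begin{lemma}\label{lem:dims}
We have $D(3.13)\le0.408$, $D(3.4)\le0.518$ and $0.464<\dim_HX<0.472$.
\end{lemma}

\begin{proof}
It suffices to consider the subsets of $E_2$ which avoid $121$, or $21212$, or both of $1212$ and $2121$. By Bowen's formula \cite[\S2.3]{PV}, the dimension of each is the critical exponent $s$ of $\sum_W\langle W2\rangle^{-2s}$, where $W$ runs over the allowed words. With $\xi=[0;2,W^T]$ we have
$$
\langle W12\rangle=(2-\xi)\langle W2\rangle,\qquad\langle W22\rangle=(2+\xi)\langle W2\rangle .
$$
For long $W$, the right column of \eqref{eq:cyl} bounds $\xi$ in terms of the last two digits. Cut $W$ each time these are $11$ or $22$. Appending one piece multiplies $\langle W2\rangle$ by a factor in the range below.
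\begin{center}
\begin{tabular}{|l|cccccc|}\hline
ending $|$ piece&$11|1$&$11|211$&$11|22$&$22|11$&$22|2$&$22|122$\\\hline
lower bound&1.612&6.115&5.752&2.583&2.412&9.067\\
upper bound&1.621&6.174&5.787&2.595&2.415&9.120\\\hline
\end{tabular}
\end{center}
These six are the pieces for $X$. When $121$ is forbidden we omit $11|211$. When only $21212$ is forbidden we add $11|21211$, $11|2122$ and $22|1211$. Their lower bounds are $3.731$ times those of $11|211$, $11|22$ and $22|11$.

Summing the factors to the power $-2s$ gives a $2\times2$ matrix $N$ indexed by the endings $11$ and $22$. We use the lower bounds and round up, except in the last row, where we use the upper bounds and round down.
\begin{center}
\begin{tabular}{|l|c|cccc|}\hline
forbidden&$s$&$N_{11}$&$N_{12}$&$N_{21}$&$N_{22}$\\\hline
$121$&0.408&0.678&0.240&0.462&0.654\\
$21212$&0.518&0.803&0.206&0.470&0.504\\
$1212,\,2121$&0.472&0.819&0.192&0.409&0.561\\
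$1212,\,2121$&0.464&0.823&0.196&0.412&0.569\\\hline
\end{tabular}
\end{center}
The quantity $(1-N_{11})(1-N_{22})-N_{12}N_{21}$ is positive in the first three rows and negative in the last. The spectral radius is accordingly less than or greater than $1$, which gives the assertions.
\end{proof}

\section{Hausdorff dimension estimates}\label{sec:method}

Throughout this section $t\in(3,4)$ is fixed. Let $Y^*(x)$ be the set of condensation points of the compact set $Y_t(x)$. It has no isolated points, and its complement in $Y_t(x)$ is countable.

\subsection{Forks}

The first lemma is the comparison principle used in \cite{MM,MMPV}.

\begin{lemma}\label{lem:between}
Suppose that $y$ lies between two admissible futures of $x$, equality being allowed. Then in $xy$ every digit of $x$, the first digit of $y$, and every digit $1$ has value at most $t$.
\end{lemma}

\begin{proof}
The values of the first two kinds are monotone functions of $y$. A digit $1$ has value less than $3$.
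\end{proof}

Call a word $v$ \emph{safe} if all its digits after the first have value at most $t$ in $xv\one$. Lemma~\ref{lem:between} shows that
\begin{equation}\label{eq:safe}
\text{if $x$ is trapped and $v$ is safe, then $v\one$ is not between two admissible futures.}
\end{equation}

\begin{definition}
A \emph{fork} is a trapped past $x$ such that $Y^*(x)$ contains futures with different first digits.
\end{definition}

By \eqref{eq:safe} with $v=2$, the first digits at a fork are $1,2$ or $2,3$. They divide $Y^*(x)$ into a \emph{lower} and an \emph{upper} branch. If a safe word $v$ begins with the upper digit, all upper futures are less than $v\one$. If it begins with the lower digit, all lower futures are greater than $v\one$.

Let $w_-$ and $w_+$ be the longest common prefixes of the lower and upper branches. We call them the \emph{steps} at $x$. They are finite because $Y^*(x)$ has no isolated points, and $xw_-$, $xw_+$ are again forks.

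Let $w$ be a step. Of the two digits that follow $xw$, call \emph{inner} the one which leads closer to the other branch of $x$. For $w_+$ this is the smaller digit if $|w_+|$ is even and the larger digit if $|w_+|$ is odd. For $w_-$ the rule is reversed. Every future which begins with $w$ followed by the inner digit lies between two admissible futures of $x$.

\subsection{Reflections}

The next lemma combines this observation with a known minimising property of even palindromes (compare \cite[\S2.1]{EJM}).

\begin{lemma}\label{lem:mirror}
Let $w$ be a step at a fork $x$, and let $C$ be a word beginning with the inner digit. Suppose that $wC=vP$, where $P$ is a palindrome of even length, and that the digits of $v$ have value at most $t$ in
$$
b=x\,vPv^T\,x^T .
$$
Then no admissible future of $xw$ begins with $C$.
\end{lemma}

By Lemma~\ref{lem:between}, the condition on $v$ is automatic for its first digit and for its digits $1$.

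\begin{proof}
Suppose there is such a future, so that $m(xvPz)\le t$ for some $z$. The digits of $x$ have value at most $t$ in $b$, by Lemma~\ref{lem:between}. Consider two positions of $P$ which the reflection exchanges. They have opposite parity, so their values move in opposite directions when $z$ is replaced by $v^Tx^T$. Thus one of them has value at most $t$ in $b$. Since $b$ is symmetric, so does the other. Symmetry also accounts for $v^Tx^T$. Hence $m(b)\le t$, and $x$ has an exit.
\end{proof}

\begin{cor}\label{cor:runs}
Let $t<\sqrt{13}$, let $\pi$ be one of the words $2$ and $11$, and let $R=2(12)^k$ with $k\ge0$. Then none of $\pi R$, $\pi R1$, $\pi R11$, $\pi R2$ is a step.
\end{cor}

\begin{proof}
Suppose that one of these words is a step $w$. The inner digit is $1,2,1,2$, respectively. Take $C=11R$, $221R$, $11R$, $2R$, respectively. In each case $wC=\pi P$ with $P$ an even palindrome. By Lemma~\ref{lem:mirror}, no admissible future of $xw$ begins with $C$.

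Now $C$ is a prefix of the largest future beginning with $1$, or of the smallest future beginning with $2$. It follows that $C\pi x^T$ lies between the two branches of $xw$. By Lemma~\ref{lem:between}, all values in $x\pi P\pi x^T$ up to the first digit of $C$ are at most $t$. These positions include the left half of this symmetric sequence, so $x$ has an exit.
\end{proof}

\subsection{The covering inequality}

For a word $w$, let $w'$ be $w$ without its first digit, and set
$$
\rho(w)=\min_{p\in\{1/4,\,4/5\}}\frac{\langle w2\rangle+p\langle w'2\rangle}{2+p}.
$$
Write $w\succeq w_0$ if $w$ is obtained from $w_0$ by increasing or inserting digits after the first. Both operations increase continuants, so in this case $\rho(w)\ge\rho(w_0)$.

\begin{lemma}\label{lem:cover}
If $\rho(w_-)^{-2\delta}+\rho(w_+)^{-2\delta}\le1$ at every fork, then $\dim_HY_t(x)\le\delta$ for every trapped $x$. In particular, it suffices that $\rho(w_\pm)\ge2^{1/(2\delta)}$.
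\end{lemma}

\begin{proof}
Let $W$ be a word in $1,2,3$ of length at least $2$. Then $p=[0;W^T]\in[\frac14,\frac45]$, and
$$
\frac{\langle Ww2\rangle}{\langle W2\rangle}=\frac{\langle w2\rangle+p\langle w'2\rangle}{2+p}\ge\rho(w).
$$
Cover $Y^*(x)$ by the cylinders of finitely many such words $W$ for which $xW$ is a fork. Repeatedly replace each $W$ by $Ww_-$ and $Ww_+$. The sum $\sum\langle W2\rangle^{-2\delta}$ never increases. The cylinder of $W$ has diameter $O(\langle W2\rangle^{-2})$, and these diameters tend to zero.
\end{proof}

Table~\ref{tab:rho} lists the values of $\rho$ that we need.

\begin{table}[ht]
\centering\small
\begin{tabular}{|lrrr||lrrr|}\hline
$w$&$\langle w2\rangle$&$\langle w'2\rangle$&$\rho\ge$&$w$&$\langle w2\rangle$&$\langle w'2\rangle$&$\rho\ge$\\\hline
22111&50&21&23.8&11222&70&41&35\\
2222&70&29&33.2&112221&111&65&56\\
22211&75&31&35&1122111&121&71&61\\
221111&81&34&38&1111222&181&111&92\\\hline
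221222111&1097&463&524&112221221&1011&592&515\\\hline
2212111&187&79&89&1121221&173&100&88\\
11212111&187&108&95&11211121&188&109&95\\\hline
221212111&698&295&333&112121221&646&373&328\\
1121212111&698&403&355&1121211121&703&406&357\\\hline
2322&94&41&45.2&1133&53&30&26.8\\
23211&101&44&48&11332&129&73&65\\
23232&307&134&147&113311&136&77&69\\
232212&353&154&170&&&&\\\hline
\end{tabular}
\caption{Continuants and lower bounds for $\rho$.}\label{tab:rho}
\end{table}

\section{Applications}\label{sec:appl}

\subsection{Upper bounds between the good intervals}

\begin{prop}\label{prop:upper}
The hypothesis of Proposition~\ref{prop:reduce} holds for the following $I$ and $\delta$. The last column is the resulting bound on $\dim_H(\ML\cap I)$.
\begin{center}\upshape
\begin{tabular}{|c|c|c|c|c|}\hline
Part&$I$&$\delta$&$D(\sup I)\le$&bound\\\hline
1&$(3,3.06)$&0.099&0.3641&0.4631\\
2&$(3.122,3.13)$&$1/18$&0.408&0.4636\\
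3&$(3.27,3.4)$&0.0775&0.518&0.5955\\
4&$(3.42,\sqrt{12})$&0.06&0.5313&0.5913\\
5&$(3.846,3.874)$&0.087&0.6114&0.6984\\\hline
\end{tabular}
\end{center}
It also holds for any $\delta>0$ on $I=(\sqrt{12}-\eta,\sqrt{12})$, if $\eta$ is small enough.
\end{prop}

The fourth column comes from \eqref{eq:PV}, Lemma~\ref{lem:dims} and the value of $\dim_HE_2$. We verify the inequality of Lemma~\ref{lem:cover} at an arbitrary fork $x$. Put $\xi=[0;2,x^T]$, so that
$$
[0;1,1,x^T]=1-\xi,\qquad[0;1,2,2,x^T]=1-\frac1{3+\xi}.
$$
Futures are compared at their first difference. A larger digit gives a larger future at the positions $0,2,4,\dots$, and a smaller future at the positions $1,3,5,\dots$.

\paragraph{Part 1: $3<t<3.06$.}
The words $121$ and $212$ are forbidden, so a fork ends in neither $12$ nor $21$.

Upper futures begin with $22$, since otherwise $22x^T$ would lie between the branches and be an exit. Corollary~\ref{cor:runs} excludes the steps $22$, $222$ and $2211$. Thus $w_+$ begins with $2222$, $22211$, $22111$ or $221122$, and
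$$
w_+=22111\quad\text{or}\quad\rho(w_+)\ge33.2 .
$$

Lower futures exceed $\one$, so they begin with $1^{2j}22$ for some $j\ge1$. In particular, a step consisting only of ones has even length. For the candidates $w_-=1^{2j}$, $1^{2j}22$ and $1^{2j}2211$ the inner digit is $2$. Lemma~\ref{lem:mirror} excludes them, with $C=22$, $v=1^{2j}$ and $P=22$, $2222$, $221122$. So $w_-$ begins with $1^{2j}222$ or properly extends $1^{2j}2211$, and
$$
w_-=11222\quad\text{or}\quad\rho(w_-)\ge56 .
$$

We claim that $w_+=22111$ and $w_-=11222$ cannot occur together. If they did, there would be admissible futures beginning with $2211122$ and $1122211$. The second digit of the former and the third digit of the latter give
$$
t>\max\{\xi+2.63,\ 3.4187-\xi\}.
$$
If $x$ ends in $1$, then $\xi<0.388$ and $t>3.03$. The word $v=2211122$ is safe, its values after the first being below $3.02$. If $x$ ends in $2$, then $\xi>0.4127$ and $t>3.042$. The word $v=11222$ is safe, its values being below $3.041$. In either case $v\one$ begins with a step followed by its inner digit, contrary to \eqref{eq:safe}.

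It remains to note that $2^{1/0.198}<33.2$ and $23.8^{-0.198}+56^{-0.198}<0.99$.

\paragraph{Part 2: $3.122<t<3.13$.}
The word $121$ is forbidden. Hence a fork does not end in $12$, and $\xi<0.4145$. The words
$$
22\,122222\,122222\quad\text{and}\quad11\,222\,111\,222
$$
are safe: their relevant values are below $2+0.4145+0.7072<3.122$ and below $3.06$, respectively. By comparison with them, upper futures begin with $2212221$ or $221222221222$. Lower futures begin with $11222122$ or $112221112221$.

Thus at every fork the two branches begin with $221222$ and $11222$. Taking the inner one as $C$, Lemma~\ref{lem:mirror} excludes five steps:
\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
$w$&$C$&$v$&$P$\\\hline
221222&11222&221&$222\,11\,222$\\
2212221&221222&221&$222\,1221\,222$\\
22122211&11222&221&$222\,1111\,222$\\
112221&221222&11&$222\,1221\,222$\\
11222122&221222&11&$222\,122221\,222$\\\hline
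\end{tabular}
\end{center}
In the first three rows we must check the second digit of $v$, whose value is below $\xi+2.7079$. In those rows some admissible future begins with $2212221$. Its fourth digit gives
$$
t>3.4187-\frac1{3+\xi}>\xi+2.7079,
$$
where the last inequality uses $\xi<0.4145$.

We conclude that $w_+\succeq221222111$ and $w_-\succeq112221221$. Therefore $\rho(w_\pm)>512=2^9$.

\paragraph{Parts 3 and 4.}
Put $(R,R_0)=(212,2)$ in Part 3 and $(R,R_0)=(21212,212)$ in Part 4. The words $2R22$ and $11R_01112$ are safe. Indeed, by \eqref{eq:cyl}, a digit $2$ has value
\begin{itemize}
\item below $3.27$ if it is next to another $2$ or is the centre of $11211$;
\item below $3.42$ if it is next to $11$ or is the centre of $2212122$.
\end{itemize}

It follows that upper futures begin with $2R1$ or $2R221$. Corollary~\ref{cor:runs} excludes $2R$, $2R1$, $2R11$ and $2R12$, so $w_+\succeq2R111$.

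Lower futures begin with $11R$ or $11R_011121$. The corollary excludes $11R_01$, $11R$, $11R1$, $11R2$, $11R11$ and $11R12$. Hence $w_-\succeq w_0$, where $w_0$ is one of
$$
11R21,\qquad11R111,\qquad11R_011121 .
$$
By Table~\ref{tab:rho}, $\rho(w_\pm)\ge88>2^{1/0.155}$ in Part 3, and $\rho(w_\pm)\ge328>2^{1/0.12}$ in Part 4.

For the last assertion of the proposition, fix $R=2(12)^k$. When $t$ is close enough to $\sqrt{12}$, the words $2R$ and $11R$ are safe at every fork. They are the extreme words of their branches, so the steps begin with them. Finally, $\rho(2R)$ and $\rho(11R)$ tend to infinity with $k$.

\paragraph{Part 5: $3.846<t<3.874$.}
With digits at most $3$, the numbers $[0;1,\dots]$, $[0;2,\dots]$, $[0;3,\dots]$ exceed $0.558$, $0.358$, $0.263$, and $[0;1,d,\dots]>0.69$ for $d\ge2$. Hence $131$, $132$, $213$, $313$ and their reversals are forbidden. Only digits $3$ can have value greater than $t$.

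The words $(21)^k$ and $11(21)^k$ are safe for all $k$. At a fork with digits $2,3$, the lower branch could therefore contain only $\overline{21}$, because $213$ is forbidden. This is impossible, since $Y^*(x)$ has no isolated points. So every fork has digits $1,2$ and ends in neither $13$ nor $23$. It follows that $\xi<0.4344$, an upper bound for $[0;2,3,3,\dots]$. In the same way, the only possible lower future not beginning with $1133$ is $11\overline{21}$, and it would be isolated. Thus all lower futures begin with $1133$.

The word $232$ is safe, so upper futures begin with $2322$, $2323$ or $23211$. Lemma~\ref{lem:mirror} with $C=23$, $v=2$, $P=3223$ excludes $w_+=232$. Thus $\rho(w_+)\ge45.2$.

If $w_-\ne1133$, then $w_-\succeq11332$ or $w_-\succeq113311$, since $312$ is forbidden. In this case we use $45.2^{-0.174}+65^{-0.174}<1$.

If $w_-=1133$, some admissible future begins with $1133232$. Its third digit gives $t>4.2909-\xi>\xi+3.422$. Since $[0;2,2,1,2,2,\one]<0.422$, the word $2322122$ is safe. Hence $w_+$ begins with $232212$ or $2323$. A fork cannot end in $23$, and $231$ is forbidden, so $\rho(w_+)\ge147$. We finish with $147^{-0.174}+26.8^{-0.174}<0.99$. \qed

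\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
Let $\tau=\sqrt{12}$ or $\tau=4\sqrt6/3$. For every $\eta>0$,
$$
\dim_H(\ML\cap(\tau-\eta,\tau))\ge D(\tau).
$$
\end{prop}

We treat the two cases together. Let $e=21$ in the first and $e=2111$ in the second, so that $\tau=m(\overline e)$. The future $\overline e$ is the number $\theta=1+\tau/2$. Let $\Sigma$ be $\{1,2\}^{\mathbb Z}$ in the first case, and its subshift avoiding $1212$ and $2121$ in the second.

In the first case all tails are at most $\theta$. In the second, this holds for any tail which is preceded by $1$ or begins with $211$, since an upward deviation from $\overline{2111}$ would create $1212$. A digit $2$ next to another $2$ has value below $3.16$. So in both cases $\lambda_0\le\tau$ on $\Sigma$, with equality only at a digit $2$ of the periodic sequence $\overline e$. In particular $\Sigma=\{m\le\tau\}$, and
\begin{equation}\label{eq:KX}
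K_t=X\qquad\text{for }4\sqrt6/3\le t\le3.28 .
\end{equation}

\subsubsection{A linear coordinate}

The M\"obius map $y\mapsto ey$, which prefixes $e$ to a continued fraction, has fixed points $\theta$ and $2-\theta$. Hence
$$
\zeta(y)=\frac{\theta-y}{y+\theta-2}\quad\text{satisfies}\quad\zeta(ey)=q\,\zeta(y),
$$
with $q=7-4\sqrt3$ and $q=49-20\sqrt6$ in the two cases. Let $Z\subset[0,\infty)$ be the closed set of all $q^j\zeta(y)$, where $j\in\mathbb Z$, the future $y$ begins with $2$, and $1y$ is a tail of a sequence in $\Sigma$. Put
$$
\alpha=q^{-1}\zeta(21122\,\overline e),\qquad\beta=\zeta(22211\,\overline e).
$$
For $e=21$ we have $\alpha\approx0.615100$ and $\beta\approx0.099431$, and we set $\gamma=0.01$. For $e=2111$ we have $\alpha\approx1.442558$ and $\beta\approx0.070177$, and we set $\gamma=0.00156$. In both cases $q\alpha<\beta<\alpha$.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
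\item Up to order, $(\alpha,\beta)$ is the only pair in $Z$ with sum $\alpha+\beta$.
\item Both $\alpha$ and $\beta$ are left endpoints of gaps of $Z$. The gap at $\alpha$ is longer than $\gamma$.
\item The numbers $\zeta(y)$, for $y$ beginning with $2222212$, lie in a compact subset of $(\beta,\beta+\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing initial copies of $e$ shows that each nonzero point of $Z$ is a power of $q$ times a point in one of the following intervals. The upper block lists $q^{-1}\zeta(y)$ and the lower block $\zeta(y)$.
\begin{center}
\begin{tabular}{|ll||ll|}\hline
\multicolumn{2}{|c||}{$e=21$}&\multicolumn{2}{c|}{$e=2111$}\\
prefix of $y$&range&prefix of $y$&range\\\hline
2111&$[0.405,0.501]$&21111&$[0.380,0.635]$\\
211221&$[0.6076,0.6107]$&211221&$[1.392,1.414]$\\
211222&$[0.6138,\alpha]$&2112222&$[1.4358,1.4374]$\\
21121&$[0.6339,0.6511]$&21122211&$[1.4412,\alpha]$\\
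&&21122212&$[1.44413,1.4448]$\\
&&21121&$[1.577,1.699]$\\\hline
2221&$[0.0980,\beta]$&2221&$[0.0688,\beta]$\\
2222&$[0.1009,0.1016]$&2222&$[0.0717,0.0724]$\\
221&$[0.1102,0.1182]$&221&$[0.081,0.090]$\\\hline
\end{tabular}
\end{center}
The endpoints $\alpha$ and $\beta$ come from the bound $\theta$ for the tail after the first five digits. The others come from appending $\overline{12}$ and $\overline{21}$. Assertion 2 can be read off the table.

In assertion 1 the larger summand lies between $(\alpha+\beta)/2$ and $\alpha+\beta$, hence in an interval of the upper block. For $e=21$ the smaller summand then lies in
$$
[0.21,0.31]\cup[0.1038,0.1070]\cup[\beta,0.1008]\cup[0.063,0.081],
$$
and for $e=2111$ it lies in
$$
[0.098,0.121]\cup[0.075,0.077]\cup[\beta,0.0716]\cup[0.0679,0.0687].
$$
Each union meets $Z$ only at $\beta$.

For $e=21$, assertion 3 follows from the table. For $e=2111$ we use in addition that the prefix $2222212$ gives $\zeta(y)<0.07172<\beta+\gamma$.
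\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:lower}}

At a position with $a_i=2$ put
$$
y_i^\pm=[a_i;a_{i\pm1},a_{i\pm2},\dots],\qquad u_i^\pm=\frac{\theta-y_i^\pm}\tau=\frac{\zeta(y_i^\pm)}{1+\zeta(y_i^\pm)} .
$$
Then $\lambda_i(a)=\tau(1-u_i^+-u_i^-)$.

Let $k$ be large and $\varepsilon=q^k$. All error terms below refer to $k\to\infty$ and are uniform in the sequence and the position. Consider the words
$$
w=e^{k-1}\,21122\,e^k,\qquad\widetilde w=e^k\,22211\,e^{k-1},
$$
which have the same odd length $n$. At the first digit of $w$, the periodic sequence $\overline w$ has forward period $w$ and backward period $\widetilde w$. Denote its value there by $t_k$ and its coordinates by $u_*^\pm$. Then
$$
u_*^+=(\alpha+o(1))\varepsilon,\qquad u_*^-=(\beta+o(1))\varepsilon,\qquad t_k\to\tau .
$$

The maps $y\mapsto wy$ and $y\mapsto\widetilde wy$ are decreasing. Since $\widetilde w$ is a cyclic shift of $w^T$, they have the same derivative $-\kappa$ at their attracting fixed points, and $\kappa\to0$. Write $d_i^\pm=u_i^\pm-u_*^\pm$. If $d_i^\pm=o(\kappa)$ for both signs, then inverting the two maps shows that $a_{i-n}\dots a_{i+n}=ww2$, and
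\begin{equation}\label{eq:lin}
d_i^\pm=-(1+o(1))\kappa\,d_{i\pm n}^\pm,\qquad d_{i\mp n}^\pm=-(1+o(1))\kappa\,d_i^\pm .
\end{equation}
The tails $w\overline e$ and $\widetilde w\overline e$ have $\zeta$-coordinates exactly $\alpha\varepsilon$ and $\beta\varepsilon$. The same linearisation applied to them gives
\begin{equation}\label{eq:top}
\zeta(y_i^+)\le\alpha\varepsilon\ \Longrightarrow\ d_i^+\le2\alpha\kappa\varepsilon,\qquad
\zeta(y_i^-)\le\beta\varepsilon\ \Longrightarrow\ d_i^-\le2\beta\kappa\varepsilon .
\end{equation}

\paragraph{Step 1: a gap of $\Lg$.}
Put $t_k'=t_k+\tau\gamma\kappa\varepsilon$, which is less than $\tau$ for large $k$. Suppose that $m(a)=\lambda_0(a)\in[t_k,t_k']$. At every digit $2$ we then have
\begin{equation}\label{eq:sum}
d_i^++d_i^-\ge-\gamma\kappa\varepsilon .
\end{equation}
Call $i$ \emph{centred} if $a_i=2$ and $|d_i^\pm|\le2(\alpha+\beta+\gamma)\kappa\varepsilon$ for both signs.

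Since $\lambda_0(a)$ is close to $\tau$, the numbers $\zeta(y_0^\pm)/\varepsilon$ belong to $Z$. Their sum is $\alpha+\beta+o(1)$. By Lemma~\ref{lem:Z}(1) and compactness they equal $\alpha+o(1)$ and $\beta+o(1)$, after reversing $a$ if necessary. By Lemma~\ref{lem:Z}(2) they are at most $\alpha$ and $\beta$. Now \eqref{eq:top} and \eqref{eq:sum} show that $0$ is centred.

Suppose that $i$ is centred. By \eqref{eq:lin}, both $d_{i+n}^-$ and $d_{i-n}^+$ are $o(\kappa\varepsilon)$. Applying \eqref{eq:sum} at $i\pm n$ gives
$$
d_{i+n}^+\ge-2\gamma\kappa\varepsilon,\qquad d_{i-n}^-\ge-2\gamma\kappa\varepsilon .
$$
The second inequality and \eqref{eq:lin} imply $d_i^-\le o(\kappa\varepsilon)$. By \eqref{eq:sum} at $i$, we get $d_i^+\ge-(\gamma+o(1))\kappa\varepsilon$. Using \eqref{eq:lin} once more,
$$
\zeta(y_{i+n}^+)/\varepsilon\le\alpha+\gamma+o(1).
$$
The left side belongs to $Z$, so it is at most $\alpha$ by Lemma~\ref{lem:Z}(2). Then \eqref{eq:top} shows that $i+n$ is centred.

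By induction, $a_0a_1\dots=\overline w$. If $a$ is periodic, this forces $m(a)=t_k$. Since $\Lg$ is the closure of the periodic Markov values, $\Lg\cap(t_k,t_k')=\varnothing$.

\paragraph{Step 2: points of $\M$ in the gap.}
Fix $s\in(3,\tau)$. For $[0;c_1,c_2,\dots]\in K_s$ put
$$
z=2222212\;22\;c_1c_1\;c_1c_2c_3\dots,
$$
and define $a$ by $y_{-n}^+=\overline w$ and $y_{-n}^-=e^kz$. The repeated digits ensure that $a\in\Sigma$. We have $d_{jn}^+=0$ for $j\ge-1$, and $d_{-n}^-=(\zeta(z)-\beta+o(1))\varepsilon$. By Lemma~\ref{lem:Z}(3), for large $k$,
$$
\lambda_{-n}(a)<t_k,\qquad\lambda_0(a)=t_k+\tau\kappa\varepsilon\,(\zeta(z)-\beta+o(1))\in(t_k,t_k').
$$

We check that $m(a)=\lambda_0(a)$. For $j\ge1$ we have $\lambda_{jn}(a)=t_k+O(\kappa^2\varepsilon)<\lambda_0(a)$. Next consider the run of copies of $e$ through a position $jn$, where $j\ge-1$. Moving $l$ copies along it multiplies the two $\zeta$-coordinates by $q^{-l}$ and $q^l$. Since $q\alpha<\beta<\alpha$,
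$$
\inf_{l\ne0}(q^{-l}\alpha+q^l\beta)>\alpha+\beta,
$$
so the other digits $2$ of these runs have value less than $t_k$. At every remaining position, $a$ differs from the maximising sequence $\overline e$ within a distance bounded in terms of $s$ alone. The values there are bounded away from $\tau$ independently of $k$, and so are less than $t_k$ for large $k$.

Thus $\lambda_0(a)\in\M\setminus\Lg$. For fixed $c_1$ this number is a M\"obius function of $[0;c_1,c_2,\dots]$. Hence
$$
\dim_H(\ML\cap(t_k,t_k'))\ge D(s)
$$
for all large $k$. We let $s\to\tau$ and use the continuity of $D$. \qed

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\ML\cap(\sqrt5,\sqrt{13})$ lies in $(3,\sqrt{12})$. This interval is covered by Parts 1--4 of Proposition~\ref{prop:upper} and the first three intervals of Theorem~\ref{thm:good}. The largest of the resulting bounds is $0.5955$. The lower bound is Proposition~\ref{prop:lower} with $\tau=\sqrt{12}$.

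The interval $(3.84,3.92)$ is covered by Part 5 and the last two intervals of Theorem~\ref{thm:good}. Together with \eqref{eq:PV}, this gives the bound $0.6984$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Parts 1 and 2 of Proposition~\ref{prop:upper} and the first two good intervals give
$$
\dim_H(\ML\cap(-\infty,t))\le\max\{D(t),\,0.4636\}\qquad\text{for }t\le3.2854 .
$$
If $t\ge4\sqrt6/3$, then $D(t)\ge\dim_HX>0.464$ by \eqref{eq:KX} and Lemma~\ref{lem:dims}. This proves \eqref{eq:goal} in the stated range. For $t\le3.28$ the opposite inequality follows from \eqref{eq:KX} and Proposition~\ref{prop:lower} with $\tau=4\sqrt6/3$. Since $\dim_HX<\frac12$, formula \eqref{eq:moreira} completes assertion 1.

Assertion 2 follows from Proposition~\ref{prop:lower} with $\tau=\sqrt{12}$, the last statement of Proposition~\ref{prop:upper}, and the fact that $\M$ does not meet $(\sqrt{12},\sqrt{13})$.
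\end{proof}

\begin{rem}
If there were no forks at any level below $\sqrt{12}$, Proposition~\ref{prop:reduce} would apply with $\delta=0$, and the lower bound in Theorem~\ref{thm:main}(1) would be the exact value. Our arguments show only that the steps at a fork must be long. We have not been able to rule forks out.
\end{rem}

\begin{thebibliography}{9}

\bibitem{CF} T.~W. Cusick and M.~E. Flahive, \emph{The Markoff and Lagrange spectra}, Mathematical Surveys and Monographs 30, American Mathematical Society, 1989.

\bibitem{EJM} H. Erazo, L. Jeffreys and C.~G. Moreira, On the classical Lagrange and Markov spectra: new results on the local dimension and the geometry of the difference set, arXiv:2405.20581.

\bibitem{ELMMV} H. Erazo, D. Lima, C. Matheus, C.~G. Moreira and S. Vieira, $\inf(M\setminus L)=3$, arXiv:2411.06933.

\bibitem{MM} C. Matheus and C.~G. Moreira, Fractal geometry of the complement of Lagrange spectrum in Markov spectrum, \emph{Comment. Math. Helv.} 95 (2020); arXiv:1803.01230.

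\bibitem{MMPV} C. Matheus, C.~G. Moreira, M. Pollicott and P. Vytnova, Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra, \emph{Adv. Math.} 409 (2022); arXiv:2106.06572.

\bibitem{Mo} C.~G. Moreira, Geometric properties of the Markov and Lagrange spectra, \emph{Ann. of Math.} 188 (2018), 145--170.

\bibitem{MV} C.~G. Moreira and C.~C. Silva Villamil, Hausdorff dimension of some subsets of the Lagrange and Markov spectra near $3$, arXiv:2504.20300.

\bibitem{PV} M. Pollicott and P. Vytnova, Hausdorff dimension estimates applied to Lagrange and Markov spectra, Zaremba theory, and limit sets of Fuchsian groups, arXiv:2012.07083.

\end{thebibliography}

\end{document}
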